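# Fractional SDEs with non-convex drift: exponential ergodicity and the minimax rate for the stationary density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider SDEs in $\mathbb R^d$ driven by a fractional Brownian motion of any Hurst index $H$, with or without additional Lévy jumps. The drift is Lipschitz and dissipative at large distances, and may have arbitrarily deep wells. We prove that solutions converge to equilibrium exponentially fast in total variation, and that stationary correlations decay at the optimal rate $t^{2H-2}$. We then determine the exact minimax rate, including logarithmic factors, for estimating the stationary density over anisotropic Hölder classes, for every $H$, dimension and smoothness. This answers a question of Li and Sieber and solves a problem of Amorino, Nualart, Panloup and Sieber.

## 1. Introduction

Consider
$$dX_t=b(X_t)\,dt+dN_t,\qquad N=\sigma B+J. \tag{1}$$
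Here $B$ is a two-sided $d$-dimensional fractional Brownian motion of index $H\in(0,1)$, and $\sigma$ is an invertible matrix. The process $J$ is an independent two-sided centred Lévy process without Gaussian part, whose Lévy measure satisfies $\int|z|^2\nu(dz)<\infty$. The case $J=0$ is included. Throughout, $p=1/H$.

Let $\mathcal B(\kappa,L)$ be the set of $L$-Lipschitz drifts with $|b(0)|\le L$ and
$$\langle b(x)-b(y),x-y\rangle\le L|x-y|-\kappa|x-y|^2 .$$
Every Lipschitz drift satisfying Hairer's condition $\langle b(x)-b(y),x-y\rangle\le C-\kappa|x-y|^2$ belongs to such a class. Following [H], we call an initial value $X_0$ *admissible* if its conditional law given $N$ depends only on $(N_s)_{s\le0}$.

For $0<\beta_1\le\dots\le\beta_d$, let $j_i$ be the largest integer strictly below $\beta_i$. The anisotropic Hölder class $\mathcal H(\beta,A)$ consists of the functions $f$ such that, for every $i$,
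$$\|\partial_i^jf\|_\infty\le A\quad(0\le j\le j_i),\qquad \|\partial_i^{j_i}f(\cdot+te_i)-\partial_i^{j_i}f\|_\infty\le A|t|^{\beta_i-j_i}.$$
The statistical problem is to estimate the stationary density at a point from the stationary path $(X_t)_{0\le t\le T}$.

### Previous results

**Estimation for $H=1/2$.** Let $d\ge3$ and $a=2/(2+\sum_{i\ge3}1/\beta_i)$. For jump diffusions, Amorino [A] bounded the squared risk of kernel estimators by $(\log T/T)^a$, with a constant depending on the drift. She proved a lower bound $T^{-a}$ for small, finite jump measures. For diffusions without jumps, Amorino and Gloter [AG] obtained uniform bounds and showed that the logarithm is present exactly when $\beta_2<\beta_3$.

**Estimation for $H\ne1/2$.** Improving on [BKPV], Amorino, Nualart, Panloup and Sieber [ANPS] treated $J=0$ and drifts whose non-contractive part is sufficiently small. With $\bar\beta$ the harmonic mean of the $\beta_i$, their squared risk is $O(T^{-a+o(1)})$, where
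$$a=\frac{2(1-H)\bar\beta}{\bar\beta+d}\quad(H>\tfrac12),\qquad a=\min\Big\{\frac{2(1-H)\bar\beta}{\bar\beta+d},\ \frac{2\bar\beta}{2\bar\beta+\max(2d-p,\frac{4d}{5-2H})}\Big\}\quad(H<\tfrac12).$$
They suggest that $T^{-1}+T^{2H-2}$ is optimal for infinitely smooth densities, and state the lower bound as an open problem. The obstacle they identify is that no generator links the drift to the density.

**Ergodicity for $H\neq1/2$ and $J=0$.** For general dissipative drifts, Hairer [H] proved convergence to equilibrium at a polynomial rate with exponent below $1/8$. Panloup and Richard [PR] obtained a stretched exponential rate when there is no repulsive region. Li and Sieber [LS] obtained an exponential rate when the repulsion is sufficiently weak. They asked whether the exponential rate fails beyond a finite threshold.

### New results

Constants depend only on $H,d,\sigma,\nu,\kappa,L$ and, in the statistical statements, on $\beta$, $A$ and the kernel.

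**Theorem 1.** Let $b\in\mathcal B(\kappa,L)$. Equation (1) has a stationary solution with admissible initial value, and its law $P_b$ on path space is unique. For every admissible $X_0$ and every $t\ge0$,
$$\|\mathrm{Law}(X_{t+\cdot})-P_b\|_{TV}\le Ce^{-ct}(1+E|X_0|).$$

So exponential convergence holds however strong the repulsion is. In the next statement, and throughout, $\|f\|=\min(\|f\|_{L^1(dx)},\|f\|_\infty)$.

**Theorem 2.** Let $b\in\mathcal B(\kappa,L)$ and let $X$ be the stationary solution.

(a) $X_0$ has a continuous density $\pi_b=\sum_{j\ge0}\pi^{(j)}$, with $\|\partial^\alpha\pi^{(j)}\|_\infty\le C_\alpha2^{-j+jH|\alpha|}$ for every multi-index $\alpha$. In particular, $\pi_b$ lies in the Hölder–Zygmund space $B^{1/H}_{\infty,\infty}$.

(b) For bounded Borel functions $f,g$ and $t\ge1$,
$$|\mathrm{Cov}(f(X_0),g(X_t))|\le C\big(e^{-ct}+|2H-1|\,t^{2H-2}\big)\|f\|\,\|g\|.$$

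For $H\ne1/2$, the power in (b) is attained by the fractional Ornstein–Uhlenbeck process [CKM].

To state the minimax rate, put
$$\gamma_i=\max(\beta_i,p),\qquad \gamma_{d+1}=\infty,\qquad s_*=\int_{\min(p,d)}^d\frac{du}{\gamma_{\lceil u\rceil}}.$$
Let $\iota=1$ if $p$ is an integer, $p\le d$ and $\gamma_p<\gamma_{p+1}$. Otherwise let $\iota=0$. Set
$$\varepsilon=\varepsilon_T=\Big(\frac{(\log T)^\iota}{T}\Big)^{1/(2+s_*)},\qquad h_i=\varepsilon^{1/\gamma_i}.$$
Fix an integer $m>\gamma_d$. Let $K$ be bounded and supported in $[-1,1]$, with $\int K=1$ and $\int x^jK(x)dx=0$ for $1\le j<m$. Define
$$\hat\pi_T(x)=\frac1T\int_0^T\prod_{i=1}^d\frac1{h_i}K\Big(\frac{x_i-X^i_t}{h_i}\Big)dt .$$

**Theorem 3.** Fix $x_0\in\mathbb R^d$ and let $\Sigma=\{b\in\mathcal B(\kappa,L):\pi_b\in\mathcal H(\beta,A)\}$. The following hold for all large $T$.

(a) The kernel estimator satisfies
$$\sup_{b\in\Sigma}E_b|\hat\pi_T(x_0)-\pi_b(x_0)|^2\le C(\varepsilon_T^2+T^{2H-2}).$$

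(b) Suppose that $L\ge\kappa(2+|x_0|)$, that $A$ is large enough, and that $\int_{|z|\le1}|z|^p\nu(dz)<\infty$. Then, with the infimum over all estimators,
$$\inf_{\tilde\pi_T}\sup_{b\in\Sigma}E_b|\tilde\pi_T-\pi_b(x_0)|^2\ge c(\varepsilon_T^2+T^{2H-2}).$$

The conditions on $L$ and $A$ ensure that $\Sigma$ contains small perturbations of a linear drift. The condition on $\nu$ is automatic for $H\le1/2$. It says that the jumps do not dominate at small scales.

In the isotropic case, with $\gamma=\max(\beta,1/H)$, the result reads:

| Regime | Minimax squared risk |
|---|---|
| $dH<1$ | $T^{-1}+T^{2H-2}$ |
| $dH=1$ | $T^{-1}\log T$ |
| $dH>1$ | $T^{-2\gamma/(2\gamma+d-1/H)}+T^{2H-2}$ |

The rule of [A], that the two least smooth directions do not count, is thus a special case: in general the $1/H$ least smooth directions do not count. For $H=1/2$ and $\beta_2\geq2$, Theorem 3 decides when the logarithm of [A] is needed, for every square-integrable jump measure. Our noise is additive and our drifts are linearly dissipative, whereas [A] uses bounded drifts and allows state-dependent coefficients in the upper bound.

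**Method.** Existing approaches condition on the past of the noise, which has a long-lasting influence. We instead extract small independent Gaussian bumps from $B$, and condition on the whole remainder, past and future. The solution becomes a finite-dimensional Markov chain. In a moving frame, this chain satisfies Harris' conditions uniformly in the remainder. For the lower bound, a quantitative linear response formula replaces the missing generator.

## 2. Independent bumps in fractional Brownian motion

Fix $\tau\in(0,1/4]$ with $2\tau Le^L\le1$ and $8\tau L^2e^L\le\kappa$. Fix $\phi\in C_c^\infty(-\tau,\tau)$ with $0\le\phi\le1$ and $\phi=1$ on $[-\tau/2,\tau/2]$. We use two kinds of families of bumps.

* **(T)** Translates $\phi_i=\phi(\cdot-t_i)$, for finitely many $t_i\ge1$ at mutual distances at least $1$.
* **(S)** Scaled copies $\phi_j=2^{-jH}\phi(2^j(\cdot-t))$, $j\ge0$, for one $t\ge1$.

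Put $\mathcal E(f)=\int|\hat f(\xi)|^2|\xi|^{2H-1}d\xi$. For a compactly supported step function $u$,
$$\|u\|_H^2:=\mathrm{Var}\int u\,dB^1=c_H\int|\hat u(\xi)|^2|\xi|^{1-2H}d\xi .$$
Plancherel's theorem and the Cauchy–Schwarz inequality give
$$\Big|\int uf\Big|^2\le C\|u\|_H^2\,\mathcal E(f). \tag{2}$$

**Lemma 1.** There is $\eta>0$ such that, for each family (T) or (S), the noise can be realised as
$$N=\sigma R+J+\sum_i\zeta_i\phi_i .$$
Here $R$, $J$ and the vectors $\zeta_i\sim\mathcal N(0,\eta^2\sigma\sigma^\top)$ are independent. The process $R$ is continuous, centred and Gaussian, has i.i.d. coordinates, and satisfies $\mathrm{Var}\int u\,dR^1\ge\frac12\|u\|_H^2$.

*Proof.* We first show that every finite sum $f=\sum a_i\phi_i$ satisfies $\mathcal E(f')\le C\sum a_i^2$. For (T), use the disjointness of the supports and $\mathcal E(f')\le C(\|f\|_2^2+\|f''\|_2^2)$. For (S), let $M(\xi)=|\xi|^{1+H}|\hat\phi(\xi)|$. Since $\sup_\xi\sum_jM(2^{-j}\xi)<\infty$,
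$$\mathcal E(f')\le\int\Big(\sum_j|a_j|M(2^{-j}\xi)\Big)^2\frac{d\xi}{|\xi|}\le C\sum_ja_j^2\int M(\xi)\frac{d\xi}{|\xi|}.$$

By (2) and duality in $\ell^2$, we get $\sum_i(\int u\phi_i')^2\le C_0\|u\|_H^2$. Take $\eta^2=1/(2C_0)$. The quadratic form
$$\|u\|_H^2-\eta^2\sum_i\Big(\int u\phi_i'\Big)^2$$
lies between $\frac12\|u\|_H^2$ and $\|u\|_H^2$. It is therefore the variance of $\int u\,dR^1$ for a centred Gaussian process with $R^1_0=0$. This process has a continuous version by Kolmogorov's criterion. Adding the independent bumps restores the covariance of $\sigma B$. In case (S) the series converges uniformly almost surely. ∎

An admissible $X_0$ can be realised as a function of $(N_s)_{s\le0}$ and an independent uniform variable $U$. Let $\mathcal G$ be the σ-field generated by $R,J,U$. The bumps vanish at negative times, so $X_0$ is $\mathcal G$-measurable. The $\zeta_i$ are independent of $\mathcal G$.

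**Lemma 2.** In case (T), let $I,I'$ be bounded intervals at distance $D\ge1$. If $F,G$ are square-integrable functions of the increments of $R$ in $I$ and $I'$ respectively, then
$$|\mathrm{Cov}(F,G)|\le C|2H-1|(1+|I|)(1+|I'|)D^{2H-2}\|F\|_{L^2}\|G\|_{L^2}.$$

*Proof.* We have $\mathcal E(f)\le C(\|f\|_1^2+\|f'\|_2^2)$. Extend $f\in C^1(I)$ linearly to zero over a unit interval on each side. For $u$ supported in $I$, (2) gives
$$\Big|\int uf\Big|\le C(1+|I|)\|u\|_H\|f\|_{C^1(I)}.$$
No bump meets both intervals. Hence, for $\tilde u$ supported in $I'$,
$$\mathrm{Cov}\Big(\int u\,dR^1,\int\tilde u\,dR^1\Big)=H(2H-1)\iint u(s)\tilde u(t)|t-s|^{2H-2}ds\,dt .$$
Apply the preceding inequality in each variable and use the variance bound of Lemma 1. This proves the claim for linear $F,G$. For two jointly Gaussian families, the maximal correlation of the generated σ-fields equals the maximal correlation of the linear spans [KR]. ∎

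### Pathwise estimates

Let $x,x'$ solve (1) from time $s$ with deterministic càdlàg drivers $w$ and $w+g$, where $g$ is continuous and $g(s)=0$. Then $y=x'-x-g$ satisfies $\dot y=b(x+y+g)-b(x)$. Hence $\frac d{dt}|y|\le L-\kappa|y|+L|g|$ almost everywhere, and
$$|x'_t-x_t|\le e^{-\kappa(t-s)}|x'_s-x_s|+C\big(1+\sup_{[s,t]}|g|\big). \tag{3}$$
If $x_s=x_s'$, Gronwall's lemma also gives
$$|x'_t-x_t-g(t)|\le L\int_s^te^{L(t-u)}|g(u)|du. \tag{4}$$
In particular, if the driver contains the term $z\phi((\cdot-t)/\delta)$ with $\delta\le1$, then
$$z\mapsto x_t-z\quad\text{is }(\delta/2)\text{-Lipschitz}. \tag{5}$$

If $\Phi-\mathrm{id}$ is $\frac12$-Lipschitz on $\mathbb R^n$, then $\Phi$ has a $2$-Lipschitz inverse, so
$$\int|f(\Phi(z))|dz\le2^n\|f\|_1. \tag{6}$$
Suppose that a bump of type (T) with coefficient $\zeta$ is centred at $t$, and write $E_\zeta$ for integration in $\zeta$ alone. By (5) and (6),
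$$E_\zeta\big[|f(X_t)|(1+|\zeta|)\big]\le C\|f\|. \tag{7}$$

Finally, let $Y_t=\int_{-\infty}^te^{s-t}dN_s$ be the stationary Ornstein–Uhlenbeck process, which is square integrable. Since $\frac d{dt}|X-Y|\le-\kappa|X-Y|+C(1+|Y|)$,
$$\sup_{t\ge0}\|X_t\|_{L^2}\le C(1+\|X_0\|_{L^2}). \tag{8}$$

## 3. Proof of Theorem 1

We use Harris' theorem in the following form [HM, Theorem 1.3]. Let $P$ be a Markov kernel and $V\ge0$ a function with $PV\le\lambda V+K_0$, where $\lambda<1$. Suppose that $P(x,\cdot)\ge c_*\mu_*$ whenever $V(x)\le M$, where $\mu_*$ is a probability measure, $c_*>0$ and $M>2K_0/(1-\lambda)$. Then $P$ contracts the distance $\int(1+\beta_*V)\,d|\mu-\mu'|$ between probability measures by a factor $\alpha_*<1$. The constants $\alpha_*$ and $\beta_*>0$ depend only on $\lambda,K_0,M,c_*$. The result can therefore be iterated along different kernels sharing these constants.

**Lemma 3.** Let $w$ be any deterministic càdlàg path. Let $X^x$ start from $x$ at time $s$ and be driven by $w+\sum_{i=1}^n\zeta_i\phi(\cdot-s-i+\frac12)$. Then, with constants independent of $w$,
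$$\|\mathrm{Law}(X^x_{s+n})-\mathrm{Law}(X^{x'}_{s+n})\|_{TV}\le Ce^{-cn}(1+|x-x'|).$$

*Proof.* We may assume $n\ge1$. Let $\bar x$ be the solution started from $x$ and driven by $w$ alone. For either initial value, $\Delta=X-\bar x$ solves an equation driven by the bumps alone, with drift
$$b_t(y)=b(\bar x_t+y)-b(\bar x_t).$$
Whatever $w$ is, $b_t$ is $L$-Lipschitz, $b_t(0)=0$, and $\langle b_t(y),y\rangle\le L|y|-\kappa|y|^2$.

Observed at the times $s+i-\frac12+\tau$, $1\le i\le n$, the process $\Delta$ is an inhomogeneous Markov chain. By (3), its first state has mean norm at most $|x-x'|+C$, and its kernels satisfy $PV\le e^{-\kappa}V+K_0$ for $V(y)=|y|$. It remains to prove a uniform minorisation on $\{V\le M\}$ for any fixed $M$.

Consider one step, and shift time so that its bump is centred at $0$. Call the bump coefficient $z$. By (3), $|\Delta_{-\tau}|\le M':=M+C$. On $[-\tau,\tau]$, the function $y=\Delta-z\phi$ satisfies $\dot y=b_t(y+z\phi)$. Gronwall's lemma and dissipativity give
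$$\sup|y|\le e^L(M'+2\tau L|z|),\qquad \langle\dot y,z\rangle\le L|z|-\kappa\phi|z|^2+L|y||z|.$$
Write $\Psi(z)=\Delta_\tau=y_\tau$. Since $\int\phi\ge\tau$,
$$\langle\Psi(z),z\rangle\le C|z|-(\kappa\tau-4\tau^2L^2e^L)|z|^2\le C|z|-\tfrac12\kappa\tau|z|^2 .$$
So there is a radius $M''$, depending only on $M,\kappa,L$, such that $\langle\Psi(z)-a,z\rangle<0$ whenever $|z|=M''$ and $|a|\le1$. By Brouwer's theorem, the image under $\Psi$ of the ball of radius $M''$ contains the unit ball.

By (4), $\Psi$ is $1$-Lipschitz, so it does not increase Lebesgue measure. Every Borel subset $E$ of the unit ball thus satisfies
$$|\{z:|z|\le M'',\ \Psi(z)\in E\}|\ge|E|.$$
The density of $\zeta_i$ is bounded below on $\{|z|\le M''\}$. Hence $P(\Psi(\zeta_i)\in E)\ge c|E|$, which is the required minorisation. Apply Harris' theorem to the $n-1$ steps. The evolution from the last observation time to $s+n$ is deterministic. ∎

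Adding one more bump, centred at $t=s+n+\frac12$, and using (7), we also obtain
$$|Ef(X^x_t)|\le C\|f\|,\qquad |Ef(X_t^x)-Ef(X^{x'}_t)|\le Ce^{-cn}(1+|x-x'|)\|f\|. \tag{9}$$

*Proof of Theorem 1.* Let $X,X'$ have admissible initial values and the same noise. For $t\ge2$, extract bumps centred at $\frac32,\frac52,\dots,\lfloor t\rfloor-\frac12$. The values $X_1,X_1'$ and all increments of $N$ after time $\lfloor t\rfloor$ are $\mathcal G$-measurable. Apply Lemma 3 conditionally on $\mathcal G$, and use (3). We find that the laws of
$$(X_{t+\cdot},N_{t+\cdot}-N_t)\quad\text{and}\quad(X'_{t+\cdot},N_{t+\cdot}-N_t)$$
are at total variation distance at most
$$E\min\{1,\ Ce^{-ct}(1+|X_0-X_0'|)\}. \tag{10}$$
This proves uniqueness of the stationary law.

For existence, let $X^{[s]}$ start from $0$ at time $-s$. By (8) and (10), for each $u\in\mathbb R$ the laws of $(X^{[s]}_{u+\cdot},N_{u+\cdot}-N_u)$ are Cauchy in total variation as $s\to\infty$. Their limits are consistent and shift invariant. They define a stationary solution on $\mathbb R$, with $\|X_0\|_{L^2}\le C$ by Fatou's lemma.

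Bounded functions of $(N_t)_{t\ge u}$, with $u\le0$ arbitrary, are dense in the square-integrable functions of $N$. So for bounded $f$, the variable $E[f(X_0)\mid N]$ is the weak $L^2$ limit of $f(X_0^{[s]})$. It therefore depends only on the past of $N$, and $X_0$ is admissible. Now (10) gives the stated rate. ∎

## 4. Proof of Theorem 2

### Regularity

Smoothing by the most recent noise is an idea of Fournier and Printems [FP], used for Volterra noises in [OT]. We apply it at all scales at once.

Use the family (S) centred at time $1$, and put $z_j=2^{-jH}\zeta_j$. Conditionally on $\mathcal G$,
$$X_1=\sum_{i\ge0}z_i+D(z_0,z_1,\dots),$$
where $D$ is $2^{-j-1}$-Lipschitz in $z_j$ by (5). Let $D_j=D(z_0,\dots,z_j,0,0,\dots)$ and $V_j=\sum_{i\ge0}z_i+D_j$. By (4), $V_j\to X_1$ almost surely.

The variable $V_j-z_{j+1}$ is independent of $z_{j+1}$, so $V_j$ has a smooth density $q_j$. The function $\pi^{(0)}=q_0$ satisfies the required bounds. For $j\ge1$, set $\pi^{(j)}=q_j-q_{j-1}$.

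For $f\in C_c^\infty$, put $f_j(x)=Ef(x+z_{j+1})$ and
$$W_\lambda=\sum_{i\ne j+1}z_i+\lambda D_j+(1-\lambda)D_{j-1}.$$
Then
$$\int f\pi^{(j)}=\int_0^1E\big[\nabla f_j(W_\lambda)\cdot(D_j-D_{j-1})\big]d\lambda .$$
We have $|D_j-D_{j-1}|\le2^{-j}|z_j|$, and $W_\lambda-z_0$ is $\frac12$-Lipschitz in $z_0$. Integrating first in $z_0$ and using (6),
$$\Big|\int f\pi^{(j)}\Big|\le C2^{-j(1+H)}\|\nabla f_j\|_1 .$$
Replace $f$ by $\partial^\alpha f$, and use $\|\nabla\partial^\alpha f_j\|_1\le C_\alpha2^{jH(|\alpha|+1)}\|f\|_1$. By duality this gives the bound in (a). The series $\sum_j\pi^{(j)}$ converges uniformly, and its sum is the density of $X_1$. ∎

### Correlations

By stationarity we may consider the times $t$ and $2t$. For $1\le t\le8$, the claim follows by applying (7) at time $2t$ and then at time $t$.

Let $t\ge8$ and $n=\lfloor t/2\rfloor$. Extract two groups of bumps, centred at $t-i$ and at $2t-i$ for $0\le i\le n$. For $0\le j\le n$, let $F_j$ be the value of $f$ at time $t$ on the solution started from $0$ at time $t-j-\frac12$. Define $G_j$ likewise, with $g$ and $2t$.

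*Step 1: replacement by $F_n$ and $G_n$.* Let $\zeta$ be the coefficient of the bump at $t$, and let $X^\circ$ be the solution with $\zeta$ set to zero. By (3), $|X_u-X_u^\circ|\le C(1+|\zeta|)$ for all $u\ge0$. With (7) and (8), this gives
$$E\big[|f(X_t)|(1+|X_u|)\big]\le C\|f\|\,E(1+|X^\circ_u|)\le C\|f\|.$$
Take $u=2t-n-\frac12$ and apply (9) to the second group, conditionally on everything else. We obtain
$$|E[f(X_t)(g(X_{2t})-G_n)]|\le Ce^{-cn}\|f\|\|g\|.$$
Given $\mathcal G$, the variables $f(X_t)-F_n$ and $G_n$ are independent. So (8) and (9) give the same bound for $E[(f(X_t)-F_n)G_n]$. They also control the means and the changes in the means. Therefore
$$|\mathrm{Cov}(f(X_t),g(X_{2t}))-\mathrm{Cov}(F_n,G_n)|\le Ce^{-ct}\|f\|\|g\|.$$

*Step 2: telescoping.* The variables $F_n$ and $G_n$ use disjoint sets of bump coefficients, and increments of $J$ on disjoint intervals. They are thus independent given $R$. Put $\bar F_j=E[F_j\mid R]$, $\bar G_j=E[G_j\mid R]$ and $\bar F_{-1}=\bar G_{-1}=0$. Then
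$$\mathrm{Cov}(F_n,G_n)=\sum_{j,l=0}^n\mathrm{Cov}(\bar F_j-\bar F_{j-1},\bar G_l-\bar G_{l-1}).$$
The variable $\bar F_j-\bar F_{j-1}$ depends only on the increments of $R$ in $[t-j-\frac12,t]$. By (8) and (9), its $L^2$ norm is at most $Ce^{-cj}\|f\|$. The analogous statements hold for $\bar G_l-\bar G_{l-1}$. The two intervals are at distance at least $t/4$, so Lemma 2 bounds the sum by
$$C|2H-1|\,t^{2H-2}\|f\|\|g\|\sum_{j,l\ge0}(1+j)(1+l)e^{-c(j+l)}.$$
This proves (b). ∎

## 5. Proof of the upper bound

**Bias.** Let $K_h*_i$ denote convolution with $h^{-1}K(\cdot/h)$ in coordinate $i$. Taylor's formula gives $\|K_h*_i\pi_b-\pi_b\|_\infty\le Ch^{\beta_i}$. By Theorem 2(a) and $m>p$, the same quantity is also at most
$$C\sum_{j\ge0}2^{-j}\min\{1,(h2^{jH})^m\}\le Ch^p .$$
Convolving one coordinate at a time, the bias is at most $C\sum_ih_i^{\gamma_i}\le C\varepsilon$.

**Short times.** Let $Q=x_0+\prod_i[-h_i,h_i]$. We claim that, for $0<t\le1$,
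$$P(X_1\in Q,\ X_{1+t}\in Q)\le C|Q|\prod_i\min(1,h_i/t^H). \tag{11}$$
Use the family (S) centred at $1+t$, and choose $j$ with $t/2<2^{-j}\le t$. Let $z=2^{-jH}\zeta_j$ and $I=\{i:h_i<t^H\}$. Condition on everything except the coordinates $z_I$.

This determines $X_1$. The conditional density of $z_I$ is at most $Ct^{-H|I|}$, and $z_I\mapsto(X_{1+t})_I-z_I$ is $\frac12$-Lipschitz by (5). By (6), the conditional probability that $X_{1+t}\in Q$ is at most $C\prod_{i\in I}h_i/t^H$. Since $\pi_b\le C$, (11) follows.

**Variance.** Use (11) for lags up to $1$, and Theorem 2(b) with $L^1$ norms for larger lags. This gives
$$\mathrm{Var}\,\hat\pi_T(x_0)\le C\Big(\frac{\mathcal V}{T}+T^{2H-2}\Big),$$
where
$$\mathcal V=\int_0^1\frac{dt}{\prod_i\max(h_i,t^H)}=p\int_0^1\frac{r^p}{\prod_i\max(h_i,r)}\frac{dr}r .$$
If $d<p$, then $\mathcal V\le C$ and $\varepsilon^2=1/T$.

If $d\ge p$, define
$$k=\max\{i\le d:\gamma_i=\gamma_{\lceil p\rceil}\},\qquad \Pi=\prod_{i>k}h_i .$$
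Then $k\ge p$, and $k=p$ exactly when $\iota=1$. Put $h_0=0$ and $h_{d+1}=1$. On $(h_j,h_{j+1})$, the integrand against $dr/r$ is a multiple of $r^{p-j}$. These powers are positive for $r<h_k$. They are negative for $r>h_k$, except on $(h_k,h_{k+1})$ when $k=p$, where the integrand is constant. Consequently
$$\mathcal V\asymp\frac{h_k^{p-k}}{\Pi}\Big(\log\frac1\varepsilon\Big)^\iota=\varepsilon^{-s_*}\Big(\log\frac1\varepsilon\Big)^\iota\asymp T\varepsilon^2. \tag{12}$$
This proves Theorem 3(a). ∎

## 6. Proof of the lower bound

### 6.1 The reference process

We use the drifts $-\kappa(x-x_0)+\kappa v(x-x_0)e_1$, where $v:\mathbb R^d\to\mathbb R$ satisfies $\|v\|_\infty+\mathrm{Lip}(v)\le1$. They belong to $\mathcal B(\kappa,L)$. Translating space and rescaling time, which preserves our assumptions on the noise, we may take $x_0=0$ and $\kappa=1$.

Write $\pi_v$ for the stationary density and $P_v^T$ for the stationary law on $[0,T]$. For $v=0$, the stationary solution is $Y=Y^B+Y^J$, where the two terms come from $\sigma B$ and from $J$.

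We have $E[Y_t^B(Y_0^B)^\top]=\rho(t)\Gamma$, with $\Gamma$ positive definite. The function $\rho$ is the Fourier transform of the probability density proportional to $|\xi|^{1-2H}/(1+\xi^2)$; see [CKM]. Also, $Y^B_t-Y^B_0=\sigma B_t+O_{L^2}(|t|)$. Hence $a_t=\sqrt{1-\rho(t)^2}$ satisfies
$$a_t\asymp\min(1,|t|^H),\qquad a_t\sim c_1|t|^H\quad(t\to0),\qquad c_1>0.$$

Let $q$ be the density of $\mathcal N(0,\Gamma)$, and put $Z_t=Y_t-\rho(t)Y_0$. Gaussian regression gives two facts.

* **(G1)** Given $(Z,J)$, the variable $Y_0$ has density $q(\cdot-Y_0^J)$.
* **(G2)** Given $J$, the variable $Z_t$ is Gaussian with covariance $a_t^2\Gamma$ and mean $\mu_t=Y_t^J-\rho(t)Y_0^J$.

Thus $\pi_0(x)=Eq(x-Y_0^J)$ is positive and real analytic, vanishes at infinity, and has bounded derivatives. Take $A$ so large that $\pi_0\in\mathcal H(\beta,A-1)$.

For $p'=\min(p,2)$, the Burkholder–Davis–Gundy inequality gives
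$$E|J_t|^{p'}\le C|t|\int|z|^{p'}\nu(dz)<\infty.$$
Apply the same inequality to the compensated jumps below an arbitrarily small threshold. The rest of $J_t$ is $O(|t|)$ with probability tending to one as $t\to0$. So $J_t/|t|^H\to0$ in probability. Since $Y_t^J-Y_0^J=J_t-\int_0^tY^J_sds$, we conclude that
$$E|Y^J_t-Y_0^J|^{p'}\le C|t|,\qquad \mu_t/|t|^H\to0\ \text{ in probability as }t\to0. \tag{13}$$

### 6.2 Linear response

Define the linear operator
$$\mathcal Lv(x)=-\partial_{x_1}E\Big[q(x-Y_0^J)\int_0^\infty e^{-s}v(\rho(s)x+Z_{-s})\,ds\Big].$$
For $\ell\in(0,1]^d$, write $\ell^{-\alpha}=\prod_i\ell_i^{-\alpha_i}$ and
$$\omega(\ell)=\int_0^1\prod_i\min(1,\ell_i/s^H)\,ds.$$

**Lemma 4.** There are constants $\theta_0>0$ and $C$, independent of $\ell$, with the following property. Let $v$ be smooth and supported in $\prod_i[-\ell_i,\ell_i]$. Suppose that $|\partial^\alpha v|\le\theta\ell_1\ell^{-\alpha}$ for $|\alpha|\le m+2$, where $\theta\le\theta_0$. Then
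$$\|\partial^\alpha(\pi_v-\pi_0-\mathcal Lv)\|_\infty\le C\theta^2\omega(\ell)\,\ell^{-\alpha},\qquad|\alpha|\le m.$$

*Proof.* Let $S=\mathrm{diag}(\ell)$ and $\tilde v(y)=\ell_1^{-1}v(Sy)e_1$. This field is supported in $[-1,1]^d$ and has $C^{m+2}$ norm at most $C\theta$. By uniqueness in Theorem 1, the stationary solution is $X=Y+SD$, where $D$ is the bounded solution of
$$D_t=\int_{-\infty}^te^{s-t}\tilde v(S^{-1}Y_s+D_s)\,ds .$$
For small $\theta$, the right-hand side is a contraction in the supremum norm.

Freeze $(Z,J)$ and regard $D$ as a function of $y=S^{-1}Y_0$:
$$D_t(y)=\int_{-\infty}^te^{s-t}\tilde v\big(\rho(s)y+S^{-1}Z_s+D_s(y)\big)ds. \tag{14}$$
Implicit differentiation in the space of bounded continuous paths shows that $D$ is smooth in $y$, with $\sup_t\|D_t\|_{C^{m+2}}\le C\theta\le\frac12$. Let $D^{\rm lin}$ be the right-hand side of (14) at $t=0$, with the term $D_s(y)$ deleted.

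Fix $y_0$, and set
$$\Lambda=\int_{-\infty}^0e^s\,\mathbf 1\{\rho(s)y_0+S^{-1}Z_s\in[-3,3]^d\}\,ds\le1 .$$
On the ball $|y-y_0|\le1$, the integrands defining $D_0$ and $D^{\rm lin}$ vanish whenever this indicator does. On that ball, the chain rule therefore gives
$$\|D_0\|_{C^{m+2}}\le C\theta\Lambda,\qquad\|D_0-D^{\rm lin}\|_{C^{m+1}}\le C\theta^2\Lambda .$$

The map $\Phi=\mathrm{id}+D_0$ is a diffeomorphism, and $X_0=S\Phi(S^{-1}Y_0)$. From $\Phi^{-1}=\mathrm{id}-D_0\circ\Phi^{-1}$ we get, on $|y-y_0|\le\frac12$,
$$\|\Phi^{-1}-\mathrm{id}+D^{\rm lin}\|_{C^{m+1}}\le C\theta^2\Lambda .$$
Put $\tilde q(y)=q(Sy-Y_0^J)$. Its derivatives are bounded uniformly in $\ell$ and $J$. By (G1), the conditional density of $X_0$ at $Sy$ is
$$\tilde q(\Phi^{-1}(y))\det\nabla\Phi^{-1}(y)=\tilde q(y)-\mathrm{div}(\tilde qD^{\rm lin})(y)+O(\theta^2\Lambda),$$
where the error is measured in $C^m$ near $y_0$.

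The expectations of the first two terms are $\pi_0(Sy)$ and $\mathcal Lv(Sy)$. By (G2),
$$E\Lambda\le C\int_0^\infty e^{-s}\prod_i\min(1,\ell_i/a_s)\,ds\le C\omega(\ell).$$
Differentiate at $y_0$, take expectations, and return to the variable $x=Sy$. ∎

### 6.3 Distance between the laws

We use the standard identities, with positive constants depending on $H$,
$$\mathcal E(g)=\begin{cases}c\iint g(s)g(t)|t-s|^{-2H}ds\,dt,&H<\frac12,\\[2pt] c\int g(t)^2dt,&H=\frac12,\\[2pt] c\iint|g(t)-g(s)|^2|t-s|^{-2H}ds\,dt,&H>\frac12.\end{cases} \tag{15}$$
Let $g(t)=v(Y_t)\mathbf 1_{[0,2T]}(t)$ and $\mathcal I_T(v)=E\,\mathcal E(g)$.

**Lemma 5.** If $\|v\|_\infty+\mathrm{Lip}(v)\le1$, then
$$\|P_v^T-P_0^T\|_{TV}\le C\,\mathcal I_T(v)^{1/2}+Ce^{-cT}.$$

*Proof.* In the Mandelbrot–Van Ness representation, for $t\ge0$,
$$B_t=\bar B_t+c\int_0^t(t-s)^{H-1/2}dW_s,$$
where $\bar B$ and $(B_s)_{s\le0}$ depend only on $(W_s)_{s\le0}$. Use the filtration generated by the past of $W$ and the whole of $J$.

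Let $u$ be the Riemann–Liouville integral of $g$ of order $\frac12-H$, which is a fractional derivative if $H>\frac12$. It is adapted. Its Fourier multiplier is $(i\xi)^{H-1/2}$, so $\int_0^{2T}u^2\le C\mathcal E(g)$. By the semigroup property of fractional integrals, there is a constant $c'$ such that subtracting $c'\sigma^{-1}e_1\int_0^tu$ from $W_t$ subtracts $e_1\int_0^tg$ from $N_t$.

Novikov's condition holds on $[0,2T]$ conditionally on $J$. For $H\le\frac12$, this is because $u$ is bounded. For $H>\frac12$, since $v$ is bounded and Lipschitz,
$$\mathcal E(g)\le C_T+C\iint_{[0,2T]^2}\frac{|Y_t^B-Y_s^B|+|Y_t^J-Y^J_s|^2}{|t-s|^{2H}}ds\,dt .$$
The jump term is $J$-measurable and has finite mean. The Gaussian term has all exponential moments, by Jensen's inequality for the finite measure $|t-s|^{-H}ds\,dt$.

Girsanov's theorem now gives a probability $\tilde P$ with $\mathrm{KL}(P,\tilde P)\le C\mathcal I_T(v)$. Under $\tilde P$, the process $Y$ solves on $[0,2T]$ the equation with drift $-x+v(x)e_1$, driven by a noise with the law of $N$. Its initial value is admissible and has unchanged law.

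By Theorem 1, the $\tilde P$-law of $(Y_{T+t})_{0\le t\le T}$ is within $Ce^{-cT}$ of $P_v^T$. Its $P$-law is $P_0^T$. Pinsker's inequality finishes the proof. ∎

### 6.4 Building blocks

Let $k$ and $\Pi$ be as in Section 5. If $d<p$, set $k=d$ and $\Pi=1$. For $0<r\le h_{k+1}$, put
$$\ell(r)=(r,\dots,r,h_{k+1},\dots,h_d),$$
with $r$ repeated $k$ times.

Choose an even $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$ and $\hat\chi\ge0$. A normalised self-convolution of an even bump will do. Let $\psi=(-1)^m\chi^{(2m-1)}$, so that $\widehat{\psi'}(\xi)=\xi^{2m}\hat\chi(\xi)\ge0$. Define
$$w_r(x)=-\frac{r^{1-p}}{\pi_0(x)}\,\psi\Big(\frac{x_1}r\Big)\prod_{i\ge2}\chi\Big(\frac{x_i}{\ell_i(r)}\Big).$$
Then
$$Ew_r(Y_0)=0,\qquad|\partial^\alpha w_r|\le C_\alpha r^{1-p}\ell(r)^{-\alpha}. \tag{16}$$

**Lemma 6.** We have $\|\partial^\alpha\mathcal Lw_r\|_\infty\le C_\alpha\ell(r)^{-\alpha}$. Moreover, $\mathcal Lw_r(0)$ tends to a constant $c_0>0$ as $r/h_{k+1}\to0$.

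*Proof.* We first show that, for every $y$,
$$|E[\partial^\alpha w_r(y+Z_{-s})\mid J]|\le C_\alpha r^{1-p}\ell(r)^{-\alpha}\min(1,r/a_s)^{2m}. \tag{17}$$
For $a_s\le r$ this follows from (16). Otherwise, condition also on the last $d-1$ coordinates of $Z_{-s}$. The first coordinate has a Gaussian density whose $j$-th derivative is bounded by $Ca_s^{-1-j}$.

By Leibniz' rule, each term of $\partial^\alpha w_r$ is a derivative of $\chi$ of order at least $2m-1$, evaluated at $x_1/r$, times a factor whose $x_1$-derivatives are $O(r^{1-p}\ell(r)^{-\alpha})$ for $|x_1|\le r$. Integrate by parts $2m-1$ times in $x_1$. This yields a factor $r^{2m-1}$. The length of the support yields another factor $r$, and the density contributes at most $Ca_s^{-2m}$. This proves (17).

Next,
$$e^{-s}\min(1,r/a_s)^{2m}\le C\min(1,r/s^H)^{2m}, \tag{18}$$
and the right-hand side has integral $Cr^p$ over $(0,\infty)$. The derivative $\partial_{x_1}$ in the definition of $\mathcal L$ costs at most a factor $C/r$. So (17) and (18) give the first claim.

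At $x=0$, the term in which $\partial_{x_1}$ falls on $q$ is $O(r)$. Substituting $s=r^pt$ in the other term,
$$\mathcal Lw_r(0)=\int_0^\infty e^{-r^pt}\rho(r^pt)\,E\big[q(Y_0^J)\,(-r^p\partial_1w_r)(Z_{-r^pt})\big]dt+O(r).$$
By (17) and (18), the integrand is dominated by $C\min(1,t^{-2mH})$. Also, uniformly in $x$,
$$-r^p\partial_1w_r(x)=\pi_0(x)^{-1}\psi'(x_1/r)\prod_{i\ge2}\chi(x_i/\ell_i(r))+O(r).$$
By (G2) and (13), $(Y_0^J,Z_{-r^pt}/r)$ converges in law to $(Y_0^J,c_1t^HG)$, where $G\sim\mathcal N(0,\Gamma)$ is independent of $J$. Since $Eq(Y_0^J)=\pi_0(0)$, dominated convergence gives
$$\mathcal Lw_r(0)\to c_0=\int_0^\infty E\Big[\psi'(c_1t^HG_1)\prod_{i=2}^k\chi(c_1t^HG_i)\Big]dt .$$
The function $\psi'\otimes\chi\otimes\dots\otimes\chi$ has a nonnegative, nonzero Fourier transform. Its expectation under any nondegenerate centred Gaussian law is therefore positive. Hence $c_0>0$. ∎

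**Lemma 7.** Let $T\ge1$.

(a) If $k>p$, then $\mathcal I_T(w_r)\le CTr^{k-p}\Pi$.

(b) If $k=p$, then $\mathcal I_T\big(\sum_{j=0}^{n-1}w_{2^{-j}r}\big)\le CTn\Pi$ for every $n\ge1$.

(c) If $d<p$, then $\mathcal I_T(w_r)\le C_rT$.

*Proof.* The support of $w_r$ lies in a box $Q_r$ of volume $2^dr^k\Pi$.

*Case $H<\frac12$.* Let $r_1\le r_2$ and $\mathsf c(t)=E[w_{r_1}(Y_0)w_{r_2}(Y_t)]$. By (G1) and (G2),
$$|\mathsf c(t)|\le C(r_1r_2)^{1-p}r_1^k\Pi\min(1,r_2/|t|^H)^k\qquad(|t|\le1).$$
Both factors are centred by (16), so Theorem 2(b) gives
$$|\mathsf c(t)|\le C(r_1r_2)^{1-p+k}\Pi^2|t|^{2H-2}\qquad(|t|\ge1).$$
Thus $\int|\mathsf c(t)||t|^{-2H}dt$ is finite, which proves (c) by (15). If $k\ge p$, then
$$\int_0^1\min(1,r_2/t^H)^kt^{-2H}dt\le Cr_2^{p-2},$$
and therefore
$$\int_{\mathbb R}|\mathsf c(t)||t|^{-2H}dt\le C\,\Pi\,r_1^{k-p}\,\frac{r_1}{r_2}. \tag{19}$$
Taking $r_1=r_2$ proves (a). Summing over pairs of dyadic scales proves (b).

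*Case $H=\frac12$.* Here $|\mathsf c(0)|\le C(r_1r_2)^{-1}r_1^k\Pi$, which is the right-hand side of (19). The same conclusions follow.

*Case $H>\frac12$.* Now $1<p<2$, so (b) does not occur. Write $Y^B_t-Y^B_0$ as $(\rho(t)-1)Y_0^B$ plus an independent $\mathcal N(0,a_t^2\Gamma)$ variable. Condition on $J$, and use (13) and the boundedness of $q(x)(1+|x|^p)$. This gives
$$E\big[|Y_t-Y_0|^p\,\mathbf 1\{Y_0\in Q_r\}\big]\le C|Q_r||t|,\qquad t\in\mathbb R .$$
By stationarity, the same bound holds with the indicator of $\{Y_t\in Q_r\}$.

The difference $w_r(Y_t)-w_r(Y_0)$ vanishes outside these two events. Its square is at most
$$Cr^{-2p}\min(r^2,r^{2-p}|Y_t-Y_0|^p).$$
Hence
$$E|w_r(Y_t)-w_r(Y_0)|^2\le Cr^{k-2p}\Pi\min(r^2,r^{2-p}|t|).$$
The integral of this bound against $|t|^{-2H}dt$ is $Cr^{k-p}\Pi$. The part of (15) with one time outside $[0,2T]$ contributes at most
$$CT^{2-2H}Ew_r(Y_0)^2\le CTr^{2-2p+k}\Pi\le CTr^{k-p}\Pi .$$
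This proves (a) and (c). ∎

### 6.5 Proof of Theorem 3(b)

By Le Cam's two-point bound [T, Chapter 2], if $v$ and $v'$ both give drifts in $\Sigma$, then the minimax risk is at least
$$\tfrac18|\pi_v(0)-\pi_{v'}(0)|^2\big(1-\|P_v^T-P_{v'}^T\|_{TV}\big). \tag{20}$$
Below, $\delta>0$ is a small fixed number, $c$ and $C$ do not depend on $\delta$, and $T$ is large.

**The term $T^{2H-2}$.** For a constant $v\equiv y$, the stationary solution is $Y+ye_1$. So the drift lies in $\Sigma$ when $|y|\le1$. The function $y\mapsto\pi_0(-ye_1)$ is analytic and nonconstant, so its derivative is nonzero at some $y\in(0,\frac12)$.

Compare the constants $y$ and $y+\delta T^{H-1}$. The densities at $0$ differ by at least $c\delta T^{H-1}$. By scaling, $\mathcal E(\mathbf 1_{[0,2T]})=CT^{2-2H}$. Translating by $ye_1$ and applying Lemma 5, the laws are at distance at most $C\delta+o(1)$. Now (20) gives a lower bound of order $T^{2H-2}$.

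**The term $\varepsilon^2$.** We construct $v$ with $\|v\|_\infty+\mathrm{Lip}(v)\le1$ such that
$$\pi_v(0)-\pi_0(0)\ge c\delta\varepsilon,\qquad \|\partial_i^j(\pi_v-\pi_0)\|_\infty\le C\delta\varepsilon h_i^{-j}\quad(j\le m),\qquad\mathcal I_T(v)\le C\delta^2. \tag{21}$$

This suffices. Since $\varepsilon=h_i^{\gamma_i}\le h_i^{\beta_i}$, the middle bound shows that the derivatives of $\pi_v-\pi_0$ in direction $i$, up to order $j_i$, are $O(\delta)$. It also bounds the increment of $\partial_i^{j_i}(\pi_v-\pi_0)$ along $te_i$ by
$$C\delta h_i^{\beta_i-j_i}\min(1,|t|/h_i)\le C\delta|t|^{\beta_i-j_i}.$$
So $\pi_v\in\mathcal H(\beta,A)$ for small $\delta$. Lemma 5 and (20) then give a lower bound of order $\varepsilon^2$.

In each case below we apply Lemma 4 with $\ell=\ell(r)$. Since $\ell_1=r$ is the smallest side, $\|v\|_\infty+\mathrm{Lip}(v)\le C\theta$.

*Case $k>p$.* Take $r=h_k$ and $v=\delta\varepsilon w_r$. Then $\ell_i(r)\ge h_i$ for all $i$, and $r/h_{k+1}\to0$. Since $\gamma_k\ge p$, Lemma 4 applies with
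$$\theta=C\delta\varepsilon r^{-p}\le C\delta .$$
Since $k>p$, we have $\omega(\ell)\le Cr^p$, so $\theta^2\omega(\ell)\le C\delta^2\varepsilon$. Lemmas 4 and 6 give the first two bounds in (21). Lemma 7(a) and (12) give
$$\mathcal I_T(v)\le C\delta^2T\varepsilon^2h_k^{k-p}\Pi\le C\delta^2 .$$

*Case $k=p$.* We spread the perturbation over logarithmically many scales, in the spirit of the logarithmic lower bounds of [AG]. Fix $\lambda$ with $1/\gamma_{k+1}<\lambda<1/\gamma_k$. Then $\lambda p<1$, so we can choose $\lambda'>0$ with
$$\lambda+\lambda'<1/\gamma_k,\qquad\lambda p+2\lambda'(p+m+1)<1 .$$
Set
$$r=\varepsilon^\lambda,\qquad n=\lfloor\lambda'\log_2(1/\varepsilon)\rfloor,\qquad v=\frac{\delta\varepsilon}n\sum_{j=0}^{n-1}w_{2^{-j}r}.$$
All the scales lie in $[r\varepsilon^{\lambda'},r]$. They are thus at least $h_k$, and are uniformly $o(h_{k+1})$. By Lemma 6, the first two bounds in (21) hold with $\mathcal Lv$ in place of $\pi_v-\pi_0$.

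By (16), Lemma 4 applies with
$$\theta=C\varepsilon^{1-\lambda p-\lambda'(p+m+1)}\to0.$$
Since $\omega(\ell)\le Cr^p\log(1/r)$,
$$\theta^2\omega(\ell)\le C\varepsilon^{2-\lambda p-2\lambda'(p+m+1)}\log(1/\varepsilon)=o(\varepsilon).$$
The remainder is therefore negligible. Finally, Lemma 7(b) and (12) give
$$\mathcal I_T(v)\le C\delta^2T\varepsilon^2\Pi/n\le C\delta^2 .$$

*Case $d<p$.* Here $\varepsilon=T^{-1/2}$. By Lemma 6, we can fix $r$, independent of $T$, with $\mathcal Lw_r(0)\ge c_0/2$. Take $v=\delta\varepsilon w_r$. For large $T$ we have $r\ge h_i$ for all $i$. The remainder in Lemma 4 is $O(\varepsilon^2)$, and Lemma 7(c) gives $\mathcal I_T(v)\le C\delta^2$.

Thus (21) holds in every case. The minimax risk is at least a constant multiple of both $\varepsilon_T^2$ and $T^{2H-2}$, which proves Theorem 3(b). ∎
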